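\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\upcl}[1]{\lfloor #1\rfloor}
\newcommand{\downcl}[1]{\lceil #1\rceil}
\newcommand{\Tc}{\mathbb{T}}
\newcommand{\Gb}{\mathbf{G}^\flat}
\newcommand{\U}{\mathbf{U}}
\newcommand{\conc}{{}^\frown}

\title{Excluded subdivisions and end-faithful spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Halin's conjecture that all connected graphs have end-faithful spanning trees is false, but it holds for the graphs with no subdivided $K_{\aleph_0}$ (Halin 1978) and for those with no subdivided $\aleph_1$-regular tree (Polat 1997).
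Which other graphs can take the place of these two?

We answer this question for all graphs $H$ of order at most~$\aleph_1$: the conjecture holds for the graphs with no subdivided $H$ if and only if every component of $H$ has a normal spanning tree.
Under the continuum hypothesis no larger graph qualifies.
For the positive direction, we show that a tree-decomposition into countable parts always yields an end-faithful spanning tree, whose closure is moreover a topological spanning tree.
For the negative direction, we construct a new counterexample, all of whose topological minors have countable colouring number.
Assuming~$\diamondsuit$, we obtain the same classification for excluded minors and for topological spanning trees.
\end{abstract}

\maketitle

\section{Introduction}

In 1964, Halin~\cite{Halin64} conjectured that the ends of a connected graph can always be represented by a spanning tree: there should be a spanning tree that is \emph{end-faithful}, in that its rays starting at a fixed root correspond bijectively to the ends of the graph.
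Seymour and Thomas~\cite{ST91} and Thomassen~\cite{Thomassen} disproved this with infinitely connected graphs.
Recently, Bowler and Pitz~\cite{BP} found counterexamples of another kind.
Their graph $\Gb$ has only ends of countable combined degree, each of its spanning trees misses an end of degree~$1$, and it has no topological spanning tree.
This settles problems of Diestel~\cite{Diestel92}, of Carmesin~\cite{Carmesin}, and of Diestel and K\"uhn~\cite{DK}.

So countable end degrees do not rescue the conjecture.
The two classical positive theorems exclude a subdivision instead.
Halin~\cite{Halin78} proved the conjecture for the graphs with no subdivided~$K_{\aleph_0}$, and Polat~\cite{Polat} for those with no subdivided $\aleph_1$-regular tree~$T_{\aleph_1}$.
B\"urger and Kurkofka~\cite{BK} covered both classes at once: it suffices to have a \emph{rayless} tree-decomposition whose parts are \emph{normally spanned}, that is, contained in normal trees of the graph.
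But the two excluded graphs look quite unrelated, which raises the following question.

\begin{problem}\label{Prob}
For which graphs $H$ does every connected graph with no subdivided $H$ have an end-faithful spanning tree?
Equivalently, which graphs are topological minors of every counterexample to Halin's conjecture?
\end{problem}

\subsection*{Our results}
What matters about $K_{\aleph_0}$ and $T_{\aleph_1}$ is that they have normal spanning trees.

\begin{theorem}\label{Main}
The following are equivalent for every graph $H$ with at most $\aleph_1$ vertices.
\begin{enumerate}[(i)]
\item Every connected graph with no subdivided $H$ has an end-faithful spanning tree.
\item Every connected graph with no subdivided $H$ has an end-faithful spanning tree whose closure is a topological spanning tree.
\item Every connected graph with no subdivided $H$ whose ends all have countable combined degree has a spanning tree containing a ray from each end of degree~$1$.
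\item Every component of $H$ has a normal spanning tree.
\end{enumerate}
For graphs $H$ of arbitrary order, each of \textup{(i)--(iii)} implies \textup{(iv)} and $|H|\le2^{\aleph_0}$.
\end{theorem}

This is a theorem of ZFC, and under the continuum hypothesis it solves Problem~\ref{Prob} for all~$H$.
Whatever the size of the continuum, the equivalence fails with $\aleph_2$ in place of~$\aleph_1$; see Proposition~\ref{AlephTwo}.

The positive direction has two steps.
Let $\U$ be the graph on the finite sequences of countable ordinals in which every sequence is adjacent to all its proper initial segments.

\begin{theorem}\label{Structure}
Every connected graph with no subdivided $\U$ has a tree-decomposition into countable parts.
\end{theorem}

\begin{theorem}\label{Trees}
Every connected graph with a tree-decomposition into normally spanned parts has an end-faithful spanning tree whose closure is a topological spanning tree.
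\end{theorem}

Countable sets are normally spanned, so the two theorems fit together.
Theorem~\ref{Trees} removes the word `rayless' from the theorem of B\"urger and Kurkofka, and we need this.
For example, the Cartesian product of $T_{\aleph_1}$ with a ray has no subdivided~$\U$, as any two copies of the ray are separated by countably many edges.
Being infinitely connected, it has only countable normally spanned sets, and it has no rayless tree-decomposition into such sets by~\cite[Theorem~1.3]{ST93}.

For the negative direction we need a second counterexample that has as little as possible in common with~$\Gb$.
Let $\Tc$ be the set of all sequences $t\colon\alpha\to\omega$ of countable length in which every number occurs only finitely often.
For $k\in\omega$, write $t\conc k$ for $t$ followed by~$k$, and $t|k$ for the shortest initial segment of $t$ that includes all the entries of $t$ smaller than~$k$.

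\begin{definition}\label{DefGamma}
The graph $\Gamma$ has vertex set $\Tc\times\omega$.
It joins every vertex $(t,k)$ to $(t,k+1)$, to $(t\conc k,0)$, and, unless $t|k=t$, to $(t|k,k)$.
\end{definition}

\begin{theorem}\label{GammaThm}
The graph $\Gamma$ is connected, has $2^{\aleph_0}$ vertices, and satisfies the following.
\begin{enumerate}[(i)]
\item All its ends have countable combined degree.
\item Each of its spanning trees misses an end of degree~$1$.
\item All its topological minors have countable colouring number.
\item Every connected graph that is a topological minor of both $\Gamma$ and $\Gb$ has a normal spanning tree.
\end{enumerate}
\end{theorem}

By a theorem of Pitz~\cite{PitzNST}, a connected graph all of whose \emph{minors} have countable colouring number has a normal spanning tree.
Statements (ii) and~(iii) show that the same assumption for topological minors does not even yield an end-faithful one.

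The converse of our positive result for excluded minors, and for topological spanning trees on their own, we can prove only with an additional axiom, Jensen's principle~$\diamondsuit$.

\begin{theorem}[$\diamondsuit$]\label{Minors}
The following are equivalent for every graph~$H$.
\begin{enumerate}[(i)]
\item Every connected graph with no $H$ minor has an end-faithful spanning tree.
\item Every connected graph with no $H$ minor has a topological spanning tree.
\item $|H|\le\aleph_1$, and every component of $H$ has a normal spanning tree.
\end{enumerate}
\end{theorem}

\subsection*{History and credits}
We find missed ends by the method of Bowler and Pitz~\cite{BP}: record where tree paths exit up-closures, diagonalise, and force the rays of an end through bottlenecks.
Lemma~\ref{Bottleneck} is an abstract form of their final step, and Lemma~\ref{Diagonal} is a version of the classical proof that trees of injective sequences are not special.
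Replacing the nodes of a tree by rays resembles the ray inflations of~\cite{GKMP}.
The new point in $\Gamma$ is that different children of a node are attached at different places of its ray, which destroys all infinite fans towards the root.

The rank argument for Theorem~\ref{Structure} is in the tradition of~\cite{ST93}.
Excluded minors for tree-decompositions into countable parts have been determined, under GCH, in~\cite{BLPS}.
Lemma~\ref{Core} is related to the envelopes of Kurkofka and Pitz~\cite{KP}.
Section~\ref{sec_minors} combines guessing in the style of Hajnal and M\'at\'e~\cite{HM} with the use of stationary sets to tell minors apart, as in~\cite{PitzAnti}.

\section{Normal trees, regions and arcs}

We follow the terminology of~\cite{DiestelBook,BP}.
In particular, $N(W)$ is the set of neighbours of $W$ outside~$W$, and $C(X,\eps)$ is the component of $G-X$ containing tails of the rays of the end~$\eps$, for finite~$X$.
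An end has \emph{countable combined degree} if it contains no uncountable set of disjoint rays and only countably many vertices dominate it.
A tree \emph{misses} an end if it contains none of its rays.
A graph has \emph{countable colouring number} if its vertices can be well-ordered so that each has only finitely many earlier neighbours.

A vertex set $W$ \emph{converges} to $\eps$ if $W\setminus C(X,\eps)$ is finite for every finite~$X$.
A \emph{region} is a connected vertex set $W$ with $N(W)$ finite.
If one ray of an end has a tail in a region, then all its rays do, and the end \emph{lives} in that region.
We do not distinguish between vertex sets and the subgraphs they induce.

A rooted tree $T\subseteq G$ is \emph{normal} if the endvertices of every $T$-path in $G$ are comparable in~$T$.
A set is \emph{dispersed} if every ray can be separated from it by finitely many vertices.
We need the following standard facts about a connected graph~$G$; see~\cite{DiestelBook} and~\cite[Section~2]{BK}.
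\begin{enumerate}[(N1)]
\item\label{N1} A vertex set is normally spanned if and only if it is a countable union of dispersed sets, and the root of the normal tree can be prescribed (Jung~\cite{Jung}).
So the intersection of such a set with a connected subgraph $D$ is normally spanned in~$D$.
\item\label{N2} If $T$ is normal, then every connected set meeting $T$ contains a unique vertex of $T$ of least height, and this lies below all its other vertices in~$T$.
The neighbourhood of every component of $G-T$ is a chain of~$T$.
\item\label{N3} Distinct rooted rays of a normal tree $T$ are inequivalent, and every ray meeting $T$ infinitely often is equivalent to a rooted ray of~$T$.
\end{enumerate}

The space $|G|$ consists of the $1$-complex $G$ and its ends, with the topology \textsc{Top} of~\cite{DK}.
A \emph{topological spanning tree} is a path-connected subspace without circles that consists of all vertices, all ends and some entire edges.
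For a region~$W$, let $\hat W$ consist of~$W$, the interiors of the edges meeting~$W$, and the ends living in~$W$.
The following facts can be found in~\cite[Section~5]{BP}.
\begin{enumerate}[(T1)]
\item\label{T1} In a topological spanning tree~$Z$, any two points $x,y$ are joined by a unique arc~$xZy$.
\item\label{T2} An arc between vertices or ends contains every edge whose interior it meets, and it enters and leaves its vertices along edges.
The same holds for circles.
\item\label{T3} For every region~$W$, the set $\hat W$ is open, and its closure lies in $\hat W\cup N(W)$.
\end{enumerate}

\section{Graphs with no subdivided \texorpdfstring{$\U$}{U}}

Let $G$ be a connected graph with no subdivided~$\U$.
For a finite vertex set $A$ and a vertex $v\notin A$, a \emph{$v$--$A$ fan} consists of $v$ and of a path from $v$ to each vertex of~$A$, these paths being disjoint except for~$v$.

\begin{lemma}\label{Rank}
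To every finite $A\subseteq V(G)$ we can assign an ordinal $\rho(A)$ and a countable set $Z(A)\supseteq A$ such that $\rho(A\cup\{v\})<\rho(A)$ whenever some $v$--$A$ fan meets $Z(A)$ only in~$A$.
\end{lemma}

\begin{proof}
Let $\mathcal F_0$ consist of all finite vertex sets.
Let $\mathcal F_{\alpha+1}$ consist of those $A\in\mathcal F_\alpha$ for which every countable $X\supseteq A$ admits a $v$--$A$ fan that meets $X$ only in~$A$ and has $A\cup\{v\}\in\mathcal F_\alpha$.
Take intersections at limits.
The sequence stabilises at some family~$\mathcal F$.

Suppose that $\mathcal F$ has an element~$A$.
List the vertices of $\U$ in order type~$\omega_1$, each after its proper initial segments.
We choose vertices $v_\tau$ in this order, so that $A_\tau\cup\{v_\tau\}\in\mathcal F$, where $A_\tau$ consists of $A$ and the $v_\sigma$ for the proper initial segments $\sigma$ of~$\tau$.
When we reach~$\tau$, we have $A_\tau\in\mathcal F$, and only countably many vertices have been used.
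So we can choose $v_\tau$ together with a $v_\tau$--$A_\tau$ fan that meets the earlier fans only in~$A_\tau$.
The union of these fans contains a subdivided~$\U$, a contradiction.

Hence $\mathcal F=\emptyset$.
Let $\rho(A)$ be the largest $\alpha$ with $A\in\mathcal F_\alpha$, and let $Z(A)$ witness that $A\notin\mathcal F_{\alpha+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Structure}]
We delete vertices in $\omega$ rounds.
In each round, consider every component $C$ of the remaining graph.
Let $B_C$ be the countable set of vertices deleted earlier from components containing~$C$; so $N(C)\subseteq B_C$.
Delete from $C$ a non-empty countable set $X_C$ such that:
\begin{enumerate}[(a)]
\item $Z(A)\cap C\subseteq X_C$ for every finite $A\subseteq B_C\cup X_C$;
\item if distinct $x,y\in B_C\cup X_C$ have neighbours in the same component of $C-X_C$, then there are infinitely many independent $x$--$y$ paths with all inner vertices in~$C$.
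\end{enumerate}
Such a set is obtained by closing off in $\omega$ steps.
For~(b), whenever a pair $x,y$ has no such infinite family, add the inner vertices of a maximal family, which is finite.

If every vertex is deleted in some round, then the sets $B_C\cup X_C$ are the parts of a tree-decomposition, indexed by the tree of the components~$C$.
So suppose that some vertex survives.
Let $C_0\supseteq C_1\supseteq\cdots$ be the components containing it, write $X_n:=X_{C_n}$, and let $D$ be a component of $\bigcap_nC_n$.
Then $N(D)\subseteq\bigcup_nX_n$.
Every $C_n$ is connected and larger than~$D$, so it meets~$N(D)$.
Hence there are $n_0<n_1<\cdots$ and vertices $v_j\in N(D)\cap X_{n_j}$.

Let $j\ge1$ and $A_j:=\{v_0,\dots,v_{j-1}\}$.
By~(b), the vertex $v_j$ is joined to each vertex of $A_j$ by infinitely many independent paths through~$C_{n_j}$.
So there is a $v_j$--$A_j$ fan in $C_{n_j}\cup A_j$.
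By~(a) for $C_{n_{j-1}}$, the set $Z(A_j)$ avoids~$C_{n_j}$.
Therefore $\rho(A_{j+1})<\rho(A_j)$ for all $j\ge1$, which is impossible.
\end{proof}

\section{From tree-decompositions to spanning trees}\label{sec_trees}

Let $G$ be a connected graph with a tree-decomposition into normally spanned parts.
Root the decomposition tree, and let the \emph{depth} of a vertex be the least height of a node whose part contains it.
The \emph{depth} of a connected set $D$ is the least depth of its vertices, and its \emph{bottom} is the set of vertices attaining it.
The nodes whose parts meet $D$ form a subtree, and the bottom of $D$ lies in the part at its lowest node.
So by~\ref{N1}, the bottom of $D$ lies in a normal tree of~$D$.

\begin{lemma}\label{Core}
For every connected $K\subseteq V(G)$ and every $r\in K$ there are trees $T_K\subseteq S_K\subseteq K$ with root $r$ such that:
\begin{enumerate}[(i)]
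\item $T_K$ is normal in $K$ and contains the bottom of~$K$;
\item $S_K-T_K$ contains no ray;
\item every component of $K-S_K$ has only finitely many neighbours in~$K$;
\item every ray of $K$ is equivalent to a rooted ray of $T_K$ or has a tail in $K-S_K$.
\end{enumerate}
\end{lemma}

Until this lemma is proved, neighbourhoods and ends are taken in~$K$.
Choose $T_K$ as in~(i), and give each of its vertices $v$ its height as its \emph{weight}~$w(v)$.
We enlarge the tree by \emph{attaching} finite paths: a path disjoint from the current tree is joined to it by one edge, at a vertex $a$ called its \emph{anchor}, and all its vertices receive the same weight, a natural number smaller than~$w(a)$.
Weights drop whenever we pass from one attached path to another away from the root, so (ii) will hold.

A component $D$ of the complement of the current tree is \emph{finished} if $N(D)$ is finite.
It is \emph{$\eps$-tame}, for an end~$\eps$, if $N(D)$ converges to $\eps$ and $w$ is finite-to-one on~$N(D)$.

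\begin{lemma}\label{Round}
Let $D$ be unfinished and $\eps$-tame.
Then we can attach paths in~$D$, with union~$Y$, such that:
\begin{enumerate}[(a)]
\item every component of $D-Y$ is $\eps$-tame;
\item every unfinished component of $D-Y$ has greater depth than~$D$;
\item every ray in $D$ that does not belong to $\eps$ has a tail in $D-Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be a normal tree of $D$ containing its bottom.
We proceed in steps $i=0,1,\dots$, writing $Y_i$ for the union of the paths attached before step~$i$.
Call a component $Q$ of $D-Y_i$ \emph{active} if it meets $T$ and has infinitely many neighbours in~$N(D)$.
For every active~$Q$, choose such a neighbour $a$ with $w(a)>i$, and a path in $Q$ from the lowest vertex of $T$ in $Q$ to a neighbour of~$a$.
Attach this path with anchor $a$ and weight~$i$.

Consider any sequence $Q_0\supseteq Q_1\supseteq\cdots$ in which $Q_i$ is a component of $D-Y_i$.
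Let $P_i$ be the path chosen in $Q_i$ in step~$i$, with $P_i=\emptyset$ if $Q_i$ is not active.
We claim that
\[
N(D)\cup\bigcup_iP_i\ \text{ converges to $\eps$, and $w$ is finite-to-one on this set.}\tag{$\star$}
\]
The statement about $w$ is clear.
The anchor of $P_i$ has weight greater than~$i$, so every vertex is the anchor of only finitely many~$P_i$.
Hence, given a finite set~$X$, all but finitely many of the disjoint paths $P_i$ avoid $X$ and have their anchor in $C(X,\eps)$.
They then lie in $C(X,\eps)$, which proves~$(\star)$.

Let $D'$ be a component of $D-Y$, and take the sequence with $D'\subseteq Q_i$ for all~$i$.
Then $N(D')\subseteq N(D)\cup\bigcup_iP_i$, so (a) follows from~$(\star)$.
For~(b), suppose that $D'$ meets~$T$.
As long as $Q_i$ is active, the least height of a vertex of $T$ in $Q_{i+1}$ exceeds that in~$Q_i$, by~\ref{N2}.
So some $Q_i$ is not active, although it meets~$T$.
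It has finitely many neighbours in~$N(D)$ and finitely many in $P_0\cup\dots\cup P_{i-1}$, and it is never changed again.
Thus $D'=Q_i$ is finished.

For~(c), let $R\notin\eps$ be a ray in~$D$.
Each step removes only a finite set from each component, so there is a sequence as above such that every $Q_i$ contains a tail of~$R$.
By~$(\star)$, some tail of $R$ avoids all the~$P_i$.
By induction this tail lies in every~$Q_i$, and so it avoids~$Y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Core}]
By~\ref{N2}, the neighbours of an unfinished component of $K-T_K$ lie on a rooted ray of~$T_K$, and the component is tame for the end of that ray.
Apply Lemma~\ref{Round} to all unfinished components, repeat this $\omega$ times, and let $S_K$ be the resulting tree.
After $n$ rounds, all unfinished components have depth at least~$n$.
So every vertex eventually lies in the tree or in a finished component.
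Finished components are never changed, which gives~(iii).

Suppose that a ray $R$ violates~(iv).
By~\ref{N3}, it has a tail in a component $D_0$ of $K-T_K$.
This component is unfinished, so it is $\eps$-tame for the end $\eps$ of a rooted ray of~$T_K$, and $R\notin\eps$.
By Lemma~\ref{Round}, after $n$ rounds $R$ has a tail in an $\eps$-tame component~$D_n$, which is again unfinished.
Choose a finite set $X$ such that the component $C$ of $K-X$ containing a tail of $R$ is not $C(X,\eps)$.
For large~$n$, the set $D_n$ avoids $X$ because of its depth, and so $D_n\subseteq C$.
Then the infinite set $N(D_n)$ lies in $C\cup X$, although it converges to~$\eps$.
\end{proof}

We now build a spanning tree $S$ of~$G$.
Define \emph{cells} recursively, in $\omega$ generations.
The first cell is~$V(G)$, with an arbitrary root.
Given a cell $K$ with its root, apply Lemma~\ref{Core}.
The \emph{children} of $K$ are the components $K'$ of $K-S_K$.
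For each of them choose an edge $e_{K'}$ from $S_K$ to~$K'$, and let its endvertex in $K'$ be the root of~$K'$.
Let $S$ be the union of all trees $S_K$ and all edges~$e_K$.

Cells of the $n$th generation have depth at least~$n$.
So $S$ is a spanning tree, and every infinite descending sequence of cells has empty intersection.
By Lemma~\ref{Core}(iii) and induction, every cell is a region of~$G$.
Moreover, $e_K$ is the only edge of $S$ with exactly one endvertex in the cell $K\ne V(G)$.

\begin{lemma}\label{Faithful}
The tree $S$ is end-faithful.
\end{lemma}

\begin{proof}
The cells in which an end $\eps$ lives form a descending sequence.
Suppose first that this sequence $K_0\supseteq K_1\supseteq\cdots$ is infinite.
Exactly one rooted ray of $S$ has a tail in every~$K_n$, namely the ray through $e_{K_1},e_{K_2},\dots$.
It belongs to~$\eps$, since every finite set avoids one of the connected sets~$K_n$.

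Now suppose that there is a last cell $K$ in which $\eps$ lives.
By Lemma~\ref{Core}(iv), $\eps$ contains a rooted ray of~$T_K$.
It contains only one, by~\ref{N3} and because $N(K)$ is finite.
Any rooted ray of $S$ in $\eps$ enters $K$ through~$e_K$.
It enters no child of~$K$, as it could not leave that child again.
So it stays in~$S_K$, and by Lemma~\ref{Core}(ii) it stays in~$T_K$.
Hence $\eps$ contains exactly one rooted ray of~$S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Trees}]
By Lemma~\ref{Faithful}, the closure of $S$ consists of $S$ and all ends of~$G$, and it is path-connected.
Suppose that it contains a circle~$C$.
By~\ref{T3}, a connected set of ends has at most one point.
So $C$ contains an edge, and by~\ref{T2} the edges of $C$ form disjoint double rays in~$S$.

We first show that no region $W$ is left by exactly one edge of~$C$.
Otherwise, let $x\in N(W)$ be the outer endvertex of this edge.
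By \ref{T2} and~\ref{T3}, the non-empty set $C\cap\hat W$ is open and closed in the connected space $C\setminus\{x\}$.
But it does not contain the interior of the other edge of $C$ at~$x$, a contradiction.

In particular, $C$ contains none of the edges~$e_K$.
So each of its double rays lies in some~$S_K$, and hence in $T_K$ by Lemma~\ref{Core}(ii).
Take an edge $tt'$ of $C$ in~$T_K$, with $t$ below~$t'$, and let $W$ be the component of $K-\downcl t$ containing~$t'$, where $\downcl t$ is the path of $T_K$ from its root to~$t$.
This is a region of~$G$, and by~\ref{N2} the only edge of $T_K$ leaving it is~$tt'$.
Every cell properly contained in $K$ lies in $W$ or avoids it, and the trees $T_{K'}$ of all remaining cells $K'\neq K$ avoid~$K$.
So $tt'$ is the only edge of $C$ leaving~$W$, a contradiction.
\end{proof}

\section{The graph \texorpdfstring{$\Gamma$}{Gamma}}\label{sec_gamma}

We begin with the configuration that makes a tree miss an end, extracted from~\cite[Sections~4--6]{BP}.
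For a spanning tree~$Z$, as for a topological one, $xZy$ denotes its path from $x$ to~$y$.

\begin{lemma}[Bottlenecks]\label{Bottleneck}
Let $Z$ be a spanning tree or a topological spanning tree of a graph~$G$, let $o$ be a vertex, and let $F$ be a finite vertex set.
Let $K_0\supseteq K_1\supseteq\cdots$ be connected sets avoiding $F$ whose intersection is empty, and let $b_n\in K_n\setminus K_{n+1}$.
Suppose that for all~$n$:
\begin{enumerate}[(B1)]
\item $N(K_{n+1})\subseteq F\cup\{b_n\}$;
\item $b_nZo$ has a first vertex outside~$K_n$, and this vertex lies in~$F$.
\end{enumerate}
Then $G$ has an end $\eps$ of degree~$1$ such that $Z$ misses~$\eps$, if $Z$ is a spanning tree, or contains no arc from $o$ to~$\eps$, if $Z$ is a topological spanning tree.
In particular, the second case cannot occur.
\end{lemma}

\begin{proof}
As the $K_n$ are connected and avoid~$F$, (B1) yields $b_n$--$b_{n+1}$ paths with all inner vertices in $K_{n+1}\setminus K_{n+2}$.
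These form a ray, whose end $\eps$ lives in every~$K_{n+1}$.
Every ray of $\eps$ that avoids $F$ contains $b_n$ for all large~$n$, so $\eps$ has degree~$1$.

Suppose that $A\subseteq Z$ is a ray of $\eps$ starting at~$o$, or an arc from $o$ to~$\eps$.
Choose a vertex $x$ of $A$ from which on $A$ avoids~$F$; for arcs this is possible by~\ref{T2}.
Choose $n$ with $x\notin K_n$.
By (B1) and~\ref{T3}, $A$ passes through $b_n$ after~$x$.
Now $b_nZo$ runs backwards along~$A$, by~\ref{T1}.
So its first vertex outside $K_n$ lies on $A$ between $x$ and~$b_n$, and hence not in~$F$.
This contradicts~(B2).
\end{proof}

We order $\Tc$ by extension.
Its \emph{successors} are the sequences $t\conc m$, and its \emph{limits} are the non-empty sequences of limit length.
All chains of $\Tc$ are countable, and $|\Tc|=2^{\aleph_0}$.
For $t\in\Tc$ and $m\in\omega$, put
\[
K(t):=\{u\in\Tc:u\ge t\}\times\omega\qquad\text{and}\qquad F_m(t):=\{(t|k,k):k\le m\}.
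\]

\begin{lemma}\label{Cones}
The following hold in $\Gamma$ for all $t\in\Tc$ and $m\in\omega$.
\begin{enumerate}[(i)]
\item $K(t)$ is connected. In particular, $\Gamma$ is connected.
\item $N(K(t\conc m))\subseteq\{(t,m)\}\cup F_m(t)$.
\item If $t$ is a limit, then the only neighbours of $(t,m)$ outside the ray $\{t\}\times\omega$ are $(t\conc m,0)$ and $(t|m,m)$.
\item If $T'\subseteq\Tc$ is down-closed, then no vertex outside $T'\times\omega$ sends an infinite fan to $T'\times\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $u>t$, the ray $\{u\}\times\omega$ sends an edge to a ray $\{u'\}\times\omega$ with $t\le u'<u$.
Indeed, take the predecessor of~$u$ if $u$ is a successor, and $u|k$ for large $k$ if $u$ is a limit.
Now use induction on~$u$.

(ii) Apart from the edge between $(t\conc m,0)$ and $(t,m)$, an edge leaving $K(t\conc m)$ joins some $(u,k)$ with $u\ge t\conc m$ to $(u|k,k)$, where $u|k\le t$.
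Then all entries of $u$ after $t$ are at least~$k$.
So $k\le m$ and $u|k=t|k$.

(iii) A limit is neither of the form $u\conc k$ nor of the form~$u|k$.

(iv) We may assume that $T'\ne\emptyset$.
Let $t\notin T'$.
If $t$ is a limit, then $(t,m)$ has degree at most~$4$ by~(iii).
If $t$ is a successor, then by~(ii) the set $K(t)$ is a region avoiding $T'\times\omega$.
\end{proof}

Write $u\le_m t$ if $u\le t$ and all entries of $t$ after $u$ are at least~$m$.

\begin{lemma}\label{Diagonal}
For every map $\mu$ from the limits of $\Tc$ to~$\omega$, there are $m\in\omega$ and limits $t_0,t_1,\dots$ such that $\mu(t_n)=m$ and $t_n\conc m\le_m t_{n+1}$ for all~$n$.
\end{lemma}

\begin{proof}
It suffices to find $m$ and $s\in\Tc$ such that for every $u\ge_ms$ there is a limit $t\ge_mu$ with $\mu(t)=m$; we then apply this to $u=s,\ t_0\conc m,\ t_1\conc m,\dots$.

Suppose that there are no such $m$ and~$s$.
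Let $s_0$ be the empty sequence.
Given~$s_n$, choose $u_n\ge_ns_n$ such that no limit $t\ge_nu_n$ has $\mu(t)=n$, and put $s_{n+1}:=u_n\conc n$.
In $t:=\bigcup_ns_n$, all entries after $s_n$ are at least~$n$.
So $t$ lies in~$\Tc$, it is a limit, and $t\ge_nu_n$ for all~$n$.
For $n=\mu(t)$ this contradicts the choice of~$u_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{GammaThm}\textup{(i)--(iii)}]
(i) Given an end~$\eps$, let $B$ be the set of all $t\in\Tc$ such that $\eps$ lives in $K(s)$ for every successor $s\le t$.
This is a down-closed chain, so $B\times\omega$ is countable.
The minimal elements of $\Tc\setminus B$ are successors.
Hence every component of $\Gamma-(B\times\omega)$ is a region $K(s)$ in which $\eps$ does not live.
Such a component contains no ray of $\eps$ and no vertex dominating~$\eps$.

(ii) Let $S$ be a spanning tree, and let $o:=(\emptyset,0)$.
For a limit~$t$, let $(t,\mu(t))$ be the last vertex of $\{t\}\times\omega$ on the path $(t,0)So$.
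By Lemma~\ref{Cones}(iii), the next vertex lies in $F_{\mu(t)}(t)$ or in $K(t\conc\mu(t))$.
By Lemma~\ref{Cones}(ii), the path can leave the latter set only through $F_{\mu(t)}(t)$.
So the first vertex of $(t,\mu(t))So$ outside $K(t)$ lies in $F_{\mu(t)}(t)$.

Take $m$ and $t_0,t_1,\dots$ from Lemma~\ref{Diagonal}.
As $t_0\le_mt_n$, all the sets $F_m(t_n)$ equal $F:=F_m(t_0)$.
Put $K_n:=K(t_n\conc m)$ and $b_n:=(t_{n+1},m)$.
The sets $K_n$ avoid~$F$.
Their intersection is empty, because no sequence in $\Tc$ has infinitely many entries equal to~$m$.
Condition (B1) is Lemma~\ref{Cones}(ii), and we have just verified~(B2).
So Lemma~\ref{Bottleneck} applies.

(iii) Take a well-order of $\Tc$ extending the tree order, and order $\Tc\times\omega$ lexicographically.
By Lemma~\ref{Cones}(iv), no vertex sends an infinite fan to the earlier vertices.
So in a subdivision in~$\Gamma$, every branch vertex is joined by subdivided edges to only finitely many earlier branch vertices.
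\end{proof}

We recall what we need about~$\Gb$.
For a node $t$ of an order tree~$T$, let $\downcl t$ and $\upcl t$ be the sets of nodes $\le t$ and $\ge t$.
A \emph{$T$-graph} is a graph on $T$ in which adjacent nodes are comparable and the lower neighbours of each node are cofinal among the nodes below it.
In a $T$-graph, the sets $\upcl t$ are connected, and every connected set has a least element.
By~\cite[Theorem~1.7 and Lemma~6.1]{BP}, the graph $\Gb$ has the properties stated in the introduction, and it is a $T$-graph in which $\upcl s$ is a region for every successor node~$s$.
Its nodes are countable sequences in $\mathbb N\times\{0,1\}$.
So it has at most $2^{\aleph_0}$ vertices, and all sets $\downcl t$ are countable.

\begin{proof}[Proof of Theorem~\ref{GammaThm}\textup{(iv)}]
Let $H$ be connected, and fix subdivisions of $H$ in $\Gamma$ and in~$\Gb$.
For $v\in V(H)$, let $(t_v,k_v)$ and $v^\flat$ be its two branch vertices.
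Let $f(v)$ be the countable set of all $x\in V(H)$ such that $t_x\le t_v$, or $x^\flat\le v^\flat$, or some subdivided edge at $x^\flat$ has an inner vertex in~$\downcl{v^\flat}$.
Call $X\subseteq V(H)$ \emph{closed} if $f(v)\subseteq X$ for all $v\in X$.

\emph{If $X$ is closed, then every component $C$ of $H-X$ has finite neighbourhood.}
Otherwise, the star--comb lemma~\cite{DiestelBook} gives a vertex $x\in C$ with an infinite fan to~$X$, or a ray $R\subseteq C$ with infinitely many disjoint paths to~$X$.
In the first case, let $T'$ be the down-closure of $\{t_v:v\in X\}$.
Then $t_x\notin T'$, and the subdivided fan contradicts Lemma~\ref{Cones}(iv).
In the second case, the subdivision of $R$ in $\Gb$ avoids the down-closed set $X':=\bigcup_{v\in X}\downcl{v^\flat}$.
Let $t$ be its least node.
Its tail after $t$ lies in $\upcl s$ for some child $s$ of~$t$.
This is a region avoiding~$X'$, so the ray cannot send infinitely many disjoint paths to~$X'$, a contradiction.

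Unions of closed sets are closed, and every vertex lies in a countable closed set.
List such sets one after the other, enumerating the new vertices of each in order type at most~$\omega$.
This well-orders $V(H)$ so that every initial segment $I$ is the union of a closed and a finite set.
Hence all components of $H-I$ have finite neighbourhoods.

Now delete the least vertex of~$H$, then the least vertex of every remaining component, and so on for $\omega$ rounds.
Suppose that a vertex $v$ survives.
Let $C_n$ be its component after $n$ rounds, and let $x_n$ be the least vertex of~$C_n$; so $x_0<x_1<\dots<v$.
Let $I$ be the set of vertices preceding some~$x_n$, and let $C$ be the component of $H-I$ containing~$v$.
Then $C\subseteq C_n$ for all~$n$.
For large~$n$, the finite set $N(C)\subseteq I$ precedes $x_n$ and so avoids~$C_n$.
Thus $C=C_n$, contradicting $x_n\in I$.

So every vertex is deleted in some round.
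After $n$ rounds, every ray has a tail in a remaining component, which has at most $n$ neighbours.
Hence the set of vertices deleted by then is dispersed.
By~\ref{N1}, $H$ has a normal spanning tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Assume~(iv) and $|H|\le\aleph_1$.
Embed normal spanning trees of the components of $H$ into the tree of finite sequences of countable ordinals, above distinct sequences of length~$1$.
Adjacent vertices of $H$ become comparable, so $H\subseteq\U$.
A graph with no subdivided $H$ therefore has no subdivided~$\U$, and (ii) follows from Theorems~\ref{Structure} and~\ref{Trees}.

For $H$ of any order, (ii) implies~(i), and (i) implies~(iii).
If (iii) holds, then both $\Gb$ and $\Gamma$ contain a subdivided~$H$.
So $|H|\le2^{\aleph_0}$, and (iv) holds by Theorem~\ref{GammaThm}(iv).
\end{proof}

\section{Excluded minors and topological spanning trees}\label{sec_minors}

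In this section we assume~$\diamondsuit$.
So for the limit ordinals $0<\delta<\omega_1$ there are $i_\delta\in\{0,1\}$ and $\sigma_\delta\colon\delta^2\to\delta$ such that, for all $i\in\{0,1\}$ and $\sigma\colon\omega_1^2\to\omega_1$, stationarily many $\delta$ satisfy $i_\delta=i$ and $\sigma_\delta=\sigma\restriction\delta^2$.
Put $E_i:=\{\delta:i_\delta=i\}$.

\subsection*{The graphs \texorpdfstring{$G_0$ and $G_1$}{G0 and G1}}
Fix~$i$.
We recursively define a tree order $\prec$ on $\omega_1$ with root~$0$, contained in the usual order, and for every node $t$ a set $L_t$ cofinal in $\{v:v\prec t\}$, such that
\[
v\in L_t\text{ and }v\prec u\preceq t\quad\Longrightarrow\quad v\in L_u.\tag{L}
\]
The graph $G_i$ joins every $t$ to all elements of~$L_t$.
It is thus a $T$-graph, and $N(\upcl t)=L_t$ by~(L).
A node $u$ \emph{keeps} a successor node $s$ if $s\preceq u$ and $L_s\subseteq L_u$.

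A \emph{request} is a pair $(t,N)$ with $N$ finite and $t\in N\subseteq L_t\cup\{t\}$.
A new node $\alpha$ \emph{grants} it by becoming a child of $t$ with $L_\alpha:=N$.
We use the successor ordinals, with the usual bookkeeping, to grant every request $\aleph_1$ times.
Call $\delta\in E_i$ \emph{good} if every request $(t,N)$ with $t<\delta$ is granted cofinally often below~$\delta$, and $\sigma_\delta(s,a)$ keeps $s$ for all successor nodes $s<\delta$ and all $a<\delta$.
For good~$\delta$, enumerate $\delta=\{a_0,a_1,\dots\}$, and let $s_0:=1$.
Given~$s_n$, put $u_n:=\sigma_\delta(s_n,a_n)$, and choose a node $s_{n+1}$ with $a_n<s_{n+1}<\delta$ that grants $(u_n,L_{s_n}\cup\{u_n\})$.
Place $\delta$ directly above $\bigcup_n\downcl{s_n}$, and put $L_\delta:=\bigcup_nL_{s_n}$.
Every non-zero ordinal not otherwise used grants $(0,\{0\})$.

All these steps preserve~(L).
The limit nodes other than the root are exactly the good ordinals~$\delta$, and the nodes below such a node are cofinal in the ordinal~$\delta$.

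\begin{lemma}\label{Thin}
The graph $G_i$ has no end-faithful and no topological spanning tree.
\end{lemma}

\begin{proof}
Suppose that $Z$ is a tree of either kind.
For every limit node $\ell\ne0$, the path or arc $\ell Z0$ has a first vertex $h(\ell)$ outside~$\upcl\ell$, and $h(\ell)\prec\ell$; for arcs this is~\cite[Lemma~5.2]{BP}.

We claim that there are a successor node $s$ and an ordinal $a$ such that above every node keeping $s$ there is a limit node $\ell$ keeping $s$ with $h(\ell)=a$.
Otherwise, let $\sigma(s,a)$ be a node witnessing the failure for $s$ and~$a$, and extend $\sigma$ arbitrarily to~$\omega_1^2$.
The condition on requests holds for a club of ordinals, so there is a good $\delta$ with $\sigma_\delta=\sigma\restriction\delta^2$.
In the construction at~$\delta$, choose $n$ with $a_n=h(\delta)$.
Then $\delta$ keeps $s_n$ and lies above $\sigma(s_n,a_n)$, a contradiction.

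Using the claim, choose nodes $s=r_0\prec\ell_0\prec r_1\prec\ell_1\prec\cdots$, all keeping~$s$, such that $\ell_n$ is a limit with $h(\ell_n)=a$ and $r_{n+1}$ grants $(\ell_n,L_s\cup\{\ell_n\})$.
No node lies above all the~$r_n$.
Indeed, a minimal such node $t$ would have some $v\in L_t$ above~$s$, and (L) would give $v\in L_s\cup\{\ell_n\}$ for all large~$n$.
Now Lemma~\ref{Bottleneck}, with $F:=L_s\cup\{a\}$, $K_n:=\upcl{r_{n+1}}$ and $b_n:=\ell_{n+1}$, gives a contradiction.
\end{proof}

\begin{lemma}\label{Common}
Every connected graph that is a minor of both $G_0$ and $G_1$ has a normal spanning tree.
\end{lemma}

\begin{proof}
By the theorem of Pitz~\cite{PitzNST} quoted in the introduction, it suffices to show that every common minor $H$ has countable colouring number.
Let $(B^i_v)_{v\in V(H)}$ be its branch sets in~$G_i$, and put $H^i_\delta:=\{v:B^i_v\cap\delta\ne\emptyset\}$.
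For each~$i$, these countable sets form a continuous chain with union~$V(H)$.
So $H^0_\delta=H^1_\delta=:H_\delta$ for all $\delta$ in a club containing~$0$.

Let $\delta>0$ lie in this club, let $v\notin H_\delta$, and choose $i$ with $\delta\notin E_i$.
Then $B^i_v\subseteq\upcl t$ for some $\prec$-minimal node $t\ge\delta$.
If $t$ were a limit node, we would have $t=\delta\in E_i$.
So $t$ is a successor, and $L_t$ is finite.
The branch set of every neighbour of $v$ in $H_\delta$ meets~$L_t$, so there are only finitely many such neighbours.
Now well-order $V(H)$ along the club, giving each difference of consecutive sets $H_\delta$ order type at most~$\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Minors}]
A graph with no $H$ minor has no subdivided~$H$, so (iii) implies (i) and~(ii) by Theorem~\ref{Main}.
If (i) or~(ii) holds, then $H$ is a minor of $G_0$ and of $G_1$ by Lemma~\ref{Thin}.
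Then (iii) follows from Lemma~\ref{Common}.
\end{proof}

\section{Larger graphs and an open problem}

The cardinal bounds in our positive results cannot be raised.
This is shown by an infinitely connected graph in the spirit of~\cite{ST91,Thomassen}.

\begin{proposition}\label{AlephTwo}
There are a graph $H$ of order $\aleph_2$ with a normal spanning tree and a connected graph $G$ with no subdivided $H$ and no end-faithful spanning tree.
Moreover, $G$ has a tree-decomposition into parts of size~$\aleph_1$.
\end{proposition}

\begin{proof}
Define $H$ like~$\U$, with $\omega_2$ in place of~$\omega_1$.
To build~$G$, start with a complete graph of order~$\aleph_1$, the first \emph{class}.
For every class $X$ and every countably infinite $A\subseteq X$, add a new class $X_A$ of $\aleph_1$ vertices joined completely to~$A$, and continue for $\omega$ rounds.
The first class and the sets $X_A\cup A$ form a tree-decomposition.
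Vertices in different classes are separated by $\aleph_1$ edges, whereas the root of $H$ is joined to every other vertex by $\aleph_2$ independent paths.
So $G$ has no subdivided~$H$.

The graph $G$ is infinitely connected.
So an end-faithful spanning tree, rooted in the first class, would have a single rooted ray~$R$.
The vertices outside $R$ would then have ordinal ranks such that proper descendants have smaller rank.
For a class~$X$, let $\alpha(X)$ be the least supremum of the ranks on a countably infinite set $A\subseteq X\setminus R$, and let $A$ attain it.
As $A$ separates $X_A$ from the root, every vertex of $X_A$ is a proper descendant of a vertex of~$A$, and so has rank less than~$\alpha(X)$.
Among the $\aleph_1$ vertices of~$X_A$, some vertex has a rank that bounds the ranks of infinitely many others.
So $\alpha(X_A)<\alpha(X)$, and iterating gives a contradiction.
\end{proof}

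Our proof of Theorem~\ref{GammaThm}(ii) does not carry over to topological spanning trees, since an arc may follow a ray $\{t\}\times\omega$ all the way to its end.
Nor does the proof of Theorem~\ref{GammaThm}(iv) carry over to minors, since contracting these rays creates infinite fans.
This is why we used $\diamondsuit$ in Section~\ref{sec_minors}.

\begin{problem}
Is Theorem~\ref{Minors}, restricted to graphs $H$ of order at most~$\aleph_1$, provable in ZFC?
\end{problem}

\end{document}
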